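# Tight bounds for dense and sparse subgraphs of weakly closed graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koana, Komusiewicz and Sommer proved that finding a $k$-vertex induced subgraph from a monotone class in a weakly $\gamma$-closed graph has a kernel with $\gamma k^2$ vertices. We extend fixed-parameter tractability to every decidable hereditary class. We extend the bound $\gamma k^2$ to every class containing all complete and all edgeless graphs, for which the previous bound was $k^{O(\gamma)}$. We show that their kernel has optimal exponents, jointly in $\gamma$ and $k$. We also reduce their bound on the number of maximal $s$-plexes to the optimal order $n^{2s-2}$. Finally, we answer their open question on Dominating Set: it has no polynomial kernel even for $\gamma=2$. All kernel lower bounds assume $\mathrm{coNP}\not\subseteq\mathrm{NP/poly}$.

## 1. Previous and new results

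A graph is *$c$-closed* if any two nonadjacent vertices have fewer than $c$ common neighbors. Given a linear order on the vertices, let $Q(v)$ be the set of later neighbors of $v$. The order is a *$\gamma$-ordering* if $|Q(v)\cap N(u)|<\gamma$ whenever $u$ is a later non-neighbor of $v$. A graph is *weakly $\gamma$-closed* if it has a $\gamma$-ordering. Both notions are due to Fox et al. [2], and every $c$-closed graph is weakly $c$-closed.

### 1.1 The kernel theorem

For a graph class $\mathcal G$, the problem $\mathcal G$-Subgraph asks whether $G$ has a set $S$ of at least $k$ vertices with $G[S]\in\mathcal G$. The following is known.

- If $\mathcal G$ is monotone (closed under subgraphs), there is a kernel with $\gamma k^2$ vertices and $O(\gamma^2k^3)$ edges [1, Theorem 2.1].
- If $\mathcal G$ is hereditary and contains all complete and all edgeless graphs, there is a kernel of size $k^{O(\gamma)}$. It comes from a Ramsey bound of that order [3].
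- On general graphs, the problem is W[1]-hard for hereditary classes containing exactly one of these two families [6].

**Theorem 1.**

**(a)** Every nonempty weakly $\gamma$-closed graph with independence number $\alpha$ and clique number $\omega$ has at most
$$\alpha\omega+(\gamma-1)(\alpha-1)^2$$
vertices. If $\mathcal G$ contains all complete and all edgeless graphs, then $\mathcal G$-Subgraph has a kernel with at most $\gamma k^2$ vertices.

**(b)** For every decidable hereditary class $\mathcal G$, the problem $\mathcal G$-Subgraph is fixed-parameter tractable in $k+\gamma$.

Part (a) removes $\gamma$ from the exponent for chordal, interval, perfect, split and cluster graphs, among others. Part (b) cannot be strengthened to a polynomial kernel for all hereditary classes, because Clique composes by disjoint union.

The best previous lower bounds for Independent Set exclude kernels of size $O(k^{2-\varepsilon})$, or with $O(k^{4/3-\varepsilon})$ vertices, for constant closure. They also exclude size $c^{1-\varepsilon}k^{O(1)}$ [3]. We close the gap to the upper bound. A *compression* is a kernel whose output may be an instance of any fixed language.

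**Theorem 2.** Fix a rational $\delta\ge0$ and $\varepsilon>0$. Restrict Independent Set to instances $(G,k)$ in which $G$ is $\lfloor 3k^\delta\rfloor$-closed. Unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, this problem has

**(a)** no compression with $O(k^{3+2\delta-\varepsilon})$ bits, and

**(b)** no kernel whose output has $O(k^{2+\delta-\varepsilon})$ vertices and weak closure $O(k^\delta)$.

Thus the bounds $\gamma^2k^3$ and $\gamma k^2$ have optimal exponents in every regime $\gamma=\Theta(k^\delta)$, including 3-closed graphs. The closure condition in (b) holds for every kernel that only deletes vertices. Without that condition, (a) still excludes $O(k^{3/2+\delta-\varepsilon})$ vertices.

### 1.2 Maximal $s$-plexes

An *$s$-plex* is a vertex set in which each vertex is nonadjacent to at most $s-1$ others. For fixed $s\ge2$, [1, Theorem 3.1] gives $O(2^\gamma n^{2s-1})$ maximal $s$-plexes and listing time $O(2^\gamma n^{2s+1})$. The lower bound given there is $\Omega(n^{2s-2})$. Behera et al. [5] obtained the exponent $2s-2$ for the smaller class of $c$-closed graphs.

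Let $M_s(m)$ be the maximum number of maximal $s$-plexes in an $m$-vertex graph, and let $\mu_s=\sup_m M_s(m)^{1/m}$. It is known that $\mu_s<2$ [13; see also 5].

**Theorem 3.** Fix $s\ge2$. A weakly $\gamma$-closed graph has $O(2^\gamma n^{2s-2})$ maximal $s$-plexes, and they can be listed in time $O(2^\gamma n^{2s})$. For $s\ge3$, their number is $O(\mu_s^\gamma n^{2s-2})$. In this last bound, neither the base $\mu_s$ nor the exponent $2s-2$ can be lowered.

### 1.3 Dominating Set

Dominating Set has polynomial kernels for constant degeneracy [9] and for constant closure [4]. It is fixed-parameter tractable in $k+\gamma$ [7; see also 8]. For constant $\gamma$, polynomial kernels are known on split graphs and on graphs of bounded clique number [3]. The general case was posed as an open problem in [1] and [3].

**Theorem 4.** Unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, Dominating Set parameterized by $k$ has no polynomial compression on weakly 2-closed graphs.

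The value 2 is best possible. In a weakly 1-closed graph, the first vertex of each component dominates that component.

## 2. Preliminaries

A $\gamma$-ordering with the least possible $\gamma$ can be computed greedily in $O(n^3)$ time, by maintaining common-neighbor counts. It restricts to a $\gamma$-ordering of every induced subgraph.

If $v<u$, then $Q(u)\cap N(v)\subseteq Q(v)\cap N(u)$. Hence, as observed in [1],
$$|Q(v)\cap N(u)|\le\gamma-1\qquad\text{for all distinct nonadjacent }u,v.\tag{1}$$
We call the sets in (1) *pair sets*.

We use three known results.

**Fact A** [2]. A weakly $\gamma$-closed graph has $O(3^{\gamma/3}n^2)$ maximal cliques, and they can be listed in time $3^{\gamma/3}n^{O(1)}$.

**Fact B** (Seese's theorem [12], in its standard uniform form). A first-order sentence $\varphi$ can be evaluated on a vertex-labelled graph of maximum degree $\Delta$ in time $f(|\varphi|,\Delta)\,n^{O(1)}$, for a computable function $f$.

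**Fact C** [10, 11]. Fix $\kappa>0$. Suppose a polynomial-time algorithm maps any $t$ instances of an NP-hard problem, each of length at most $L$, to one instance of a parameterized problem $\Pi$. Suppose the output is positive exactly when some input is positive, and its parameter satisfies
$$k\le t^{1/\kappa}(L+\log t)^{O(1)}.$$
Then $\Pi$ has no compression with $O(k^{\kappa-\varepsilon})$ bits for any $\varepsilon>0$, unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.

Fact C follows from the complementary witness lemma of [10] by taking $t$ to be a large power of $L$. By repeating inputs, we always assume $t=2^d$ with $d\ge2$. We index the inputs by $\iota\in\{0,1\}^d$.

## 3. Proof of Theorem 1

The Ramsey bound for $c$-closed graphs in [4] discards the vertices with two neighbors in an independent set. In a weakly closed graph there can be arbitrarily many such vertices. We instead grow the independent set in a way that respects the ordering.

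**Lemma 5.** Given a nonempty graph with a $\gamma$-ordering, one can compute in polynomial time an independent set $I$ and a partition of the vertices into $|I|$ cliques and a set $X$, where $X$ is covered by at most $(|I|-1)^2$ pair sets.

*Proof.* The statement is clear for complete graphs, so assume that $G$ is not complete. A vertex is *universal* in a set if it is adjacent to all other vertices of that set.

We *split* a set $U$ that is not a clique as follows. Let $F$ be its set of universal vertices, and let $R=U\setminus F$. Scan $R$ in order and greedily select a maximal independent set $J$ of $G[R]$. Then $|J|\ge2$, because the first vertex of $R$ has a non-neighbor in $R$. Create a *cell* $U_y\ni y$ for each $y\in J$. Every vertex of $R\setminus J$ lies in $Q(y)$ for some $y\in J$, and we put it into one such cell $U_y$. Put $F$ into any one of the new cells.

We maintain an independent set $I$, a set $X$ of discarded vertices, and a partition of $V(G)\setminus X$ into cells $U_x\ni x$ for $x\in I$. The invariant is:

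> $(*)$ Each vertex of $U_x\setminus\{x\}$ is universal in $U_x$, or it lies in $Q(x)$ and has no neighbor in $I\setminus\{x\}$.

First split $V(G)$ and set $I=J$. Afterwards, while some cell $U_x$ is not a clique, split it and replace $x$ by $J$ in $I$. By $(*)$, no vertex of $R$ has a neighbor in $I\setminus\{x\}$, so $I$ remains independent.

After each split, including the first, discard all vertices that violate $(*)$. Discarding creates no new violations. Since $|I|$ grows at each split, the process ends after at most $n$ splits, and then every cell is a clique.

Consider a vertex $v\in U_y$ discarded after a split. It is not universal in $U_y$, so $v\in Q(y)$. This holds by construction if the cell is new, and by the earlier invariant otherwise. Thus $v\in Q(y)\cap N(z)$ for some other $z\in I$. At least one of $y,z$ is in $J$, since otherwise $v$ would have violated $(*)$ before the split. By the inclusion preceding (1), one pair set suffices for each unordered pair $\{y,z\}$.

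Suppose the split increases $|I|$ from $j$ to $j'$, where we take $j=1$ for the first split. The number of pairs in $I$ that meet $J$ is
$$\binom{j'}2-\binom{j-1}2\le (j'-1)^2-(j-1)^2.$$
Indeed, the right side minus the left side equals $\binom{j'-1}2-\binom j2\ge0$. Summing over all splits proves the lemma. ∎

**Proof of Theorem 1(a).** Lemma 5 and (1) give the vertex bound. In particular, a graph with more than $\gamma(k-1)^2$ vertices has a clique or an independent set of size $k$, and is a yes-instance. Any smaller instance is already a kernel. ∎

**Lemma 6.** Given a weakly $\gamma$-closed graph $G$ partitioned into $m$ cliques, and a $k$-vertex graph $H$, one can decide in time $f(k,m,\gamma)\,n^{O(1)}$ whether $H$ is an induced subgraph of $G$.

*Proof.* Consider two cliques $C,C'$ of the partition. Let $F$ be the set of universal vertices of $C\cup C'$.

If $F\ne C\cup C'$, let $v$ be the first vertex of $(C\cup C')\setminus F$, say $v\in C$. Let $u$ be the first non-neighbor of $v$ in $C'$. Put
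$$Z=Q(v)\cap N(u),\qquad A=C\setminus(F\cup Z),\qquad B=C'\setminus(F\cup Z).$$
Then $|Z|<\gamma$ and $A\subseteq\{v\}\cup Q(v)$. By the definition of $Z$, the vertex $u$ has no neighbor in $A$, and $v$ has no neighbor in $B$. The choice of $u$ therefore gives $B\subseteq\{u\}\cup Q(u)$. By (1), each vertex of $A$ has fewer than $\gamma$ neighbors in $B$, and vice versa.

Let $G_0$ be the graph on $V(G)$ consisting of these $A$–$B$ edges, over all pairs $C,C'$. Its maximum degree is less than $m\gamma$. Add a unary label for each clique and each set $F$. For each vertex $z$ in some set $Z$, add labels for $\{z\}$ and $N_G(z)$.

Adjacency in $G$ is now expressed over the labelled graph $G_0$ by a quantifier-free formula whose length is bounded in terms of $m$ and $\gamma$. The existence of an induced copy of $H$ is therefore a first-order sentence whose length is bounded in terms of $k,m,\gamma$. Apply Fact B. ∎

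**Proof of Theorem 1(b).** By heredity, we may look for exactly $k$ vertices. List the $k$-vertex members of $\mathcal G$.

Suppose $\mathcal G$ contains all edgeless graphs. Apply Lemma 5. If $|I|\ge k$, answer yes. Otherwise, treating the vertices of $X$ as singletons gives a partition into at most $k+\gamma k^2$ cliques, and Lemma 6 applies.

In the remaining case, all members of $\mathcal G$ have independence number at most a constant $r$. Let $S$ be a solution. By Lemma 5 applied to $G[S]$, the set $S$ lies in a union of at most $r$ maximal cliques of $G$ and at most $r^2$ pair sets of $G$. By Fact A, we can list all such unions in time $3^{r\gamma/3}n^{O(r^2)}$. Each union has a partition into at most $r+\gamma r^2$ cliques, so Lemma 6 applies to it. The exponent of $n$ depends only on $\mathcal G$. ∎

## 4. Proof of Theorem 2

We store $t$ instances of SAT in tables indexed by point–line incidences over a finite field. A small formula reads one instance from the tables and verifies it. Arranging instances in a table is a familiar idea from Dell and Marx [11]. The incidence structure keeps the closure small.

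### 4.1 Parameters

Pad the inputs to bit strings $y^\iota\in\{0,1\}^L$. Let $q$ be the least positive integer such that $q^3g^2\ge2t$, where $g=\lfloor q^\delta\rfloor$. Then
$$q=O\big(t^{1/(3+2\delta)}\big).$$
Put $\lambda=\max(1,\lceil\log_2g\rceil)$ and $H=\{0,\dots,g-1\}$. For $h\in H$ and $m\in[\lambda]$, write $h[m]$ for the $m$th bit of $h$. Choose a prime $p$ with $q+\lambda<p\le2(q+\lambda)$.

An *address* is a tuple
$$(i_0,a_0,h_0;\,i_1,a_1,h_1)\in([q]\times\mathbb F_p\times H)^2\quad\text{with}\quad a_0+a_1=i_0i_1\ \text{ in }\mathbb F_p.$$
There are $q^2pg^2\ge2t$ addresses. Mixed-radix representation gives an injection $\operatorname{ad}$ from $\{0,1\}^d\times\{0,1\}$ to the addresses, computable by circuits of size $d^{O(1)}$.

Our graph will be partitioned into cliques called *blocks*, and $k$ will be the number of blocks. An independent set of size $k$ must choose one vertex from each block. Each Boolean variable has a block consisting of a true vertex and a false vertex.

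### 4.2 The table gadget

Let $A$ be a set of addresses. For each *side* $\sigma\in\{0,1\}$, create the following.

- For each $i\in[q]$, a block called a *row*. It contains one *spare* vertex and the *data vertices* $(\sigma,i,a,h)$ for $a\in\mathbb F_p$ and $h\in H$.
- For each $i\in[q]$, a variable $u_{\sigma,i}$. Its true vertex is adjacent to the spare vertex of row $(\sigma,i)$.
- For each $m\in[\lambda]$, $b\in\mathbb F_p$ and $\beta\in\{0,1\}$, a variable $w_{\sigma,m,b,\beta}$. Its true vertex, called a *blocker*, is adjacent to all $(\sigma,i,a,h)$ with $a+b=i(q+m)$ and $h[m]=\beta$.

Finally, for each address not in $A$, add the *table edge* between $(0,i_0,a_0,h_0)$ and $(1,i_1,a_1,h_1)$.

An assignment to the gadget's variables *points at* an address if, for both $\sigma$:

- $u_{\sigma,i}$ is true exactly when $i=i_\sigma$;
- $w_{\sigma,m,b,\beta}$ is false exactly when its blocker is adjacent to $(\sigma,i_\sigma,a_\sigma,h_\sigma)$.

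**Claim.** The variable vertices of such an assignment extend to an independent set meeting every row if and only if the address belongs to $A$.

*Proof.* In row $(\sigma,i_\sigma)$, the spare vertex is excluded. A data vertex $(\sigma,i_\sigma,a,h)$ is available exactly when $w_{\sigma,m,i_\sigma(q+m)-a,h[m]}$ is false for every $m$. This happens exactly when $(a,h)=(a_\sigma,h_\sigma)$. The two forced data vertices are nonadjacent exactly when the address belongs to $A$. Every other row can use its spare vertex. ∎

### 4.3 The composition

For each $r\in[L]$, create a separate table gadget for
$$A_r=\{\operatorname{ad}(\iota,y^\iota_r):\iota\in\{0,1\}^d\}.$$
Introduce variables for an index $\iota$, a string $y\in\{0,1\}^L$, and a truth assignment. Let $\Phi$ be a CNF formula, with auxiliary variables, expressing the following conditions.

1. The string $y$ encodes a formula satisfied by that truth assignment.
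2. For every $r$, the variables of gadget $r$ point at $\operatorname{ad}(\iota,y_r)$.

There are $O(Lp\lambda)$ gadget variables. The required value of each is computed from $(\iota,y_r)$ by a circuit of size $d^{O(1)}$. The usual translation of circuits into CNF therefore gives $|\Phi|\le q(L+d)^{O(1)}$. We may assume that no clause repeats a variable.

For each clause, add a block with one vertex per literal. Join that vertex to the variable vertex that falsifies the literal. This completes the graph $G$, which is constructed in polynomial time and satisfies
$$q\le k\le q(L+d)^{O(1)}.$$

By the claim, $G$ has an independent set of size $k$ exactly when $\Phi$ has a satisfying assignment with $\operatorname{ad}(\iota,y_r)\in A_r$ for every $r$. Since $\operatorname{ad}$ is injective, these memberships say that $y=y^\iota$. Hence $(G,k)$ is positive exactly when some input is satisfiable.

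### 4.4 The closure

Call two blocks adjacent if an edge joins them. No three blocks are pairwise adjacent, for the following reasons.

- Clause blocks are adjacent only to variable blocks.
- A variable block is adjacent only to clause blocks and to rows on one side of one gadget.
- Adjacent rows lie on opposite sides.

Also, every vertex has at most $g$ neighbors in each block other than its own.

Let $x,x'$ be nonadjacent vertices. If their blocks are adjacent, all their common neighbors lie in those two blocks, so there are at most $2g$.

Otherwise, all their common neighbors lie outside both blocks. A clause vertex or spare vertex has only one neighbor outside its own block. It therefore cannot be a common neighbor here, and if $x$ or $x'$ is of this kind, there is at most one common neighbor. In the remaining case, every two-edge path from $x$ to $x'$ uses only table edges and blocker–data edges of a single gadget.

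Give the data vertex $(\sigma,i,a,h)$ the *position* $(\sigma,i,a)$. Give the blocker of $w_{\sigma,m,b,\beta}$ the position $(1-\sigma,q+m,b)$. Each edge under consideration joins positions $(\sigma,i,a)$ and $(1-\sigma,j,b)$ with $a+b=ij$.

Suppose $x,x'$ have distinct positions $(\sigma,i,a)$ and $(\sigma,i',a')$. The equations
$$a+b=ij,\qquad a'+b=i'j$$
have at most one solution $(j,b)$, since $1,\dots,q+\lambda$ are distinct modulo $p$. One position holds at most $\max(g,2)\le2g$ vertices.

If $x,x'$ have the same position, they are blockers with different values of $\beta$, and they have no common data neighbor.

Thus $G$ is $(2g+1)$-closed, and $2g+1\le3k^\delta$. Fact C with $\kappa=3+2\delta$ proves Theorem 2(a).

### 4.5 From bits to vertices

**Lemma 7.** A weakly $\gamma$-closed graph on $N\ge2$ vertices can be encoded in polynomial time using $O(\sqrt\gamma\,N^{3/2}\log N)$ bits.

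*Proof.* Number the vertices by a $\gamma$-ordering. It suffices to describe all sets $Q(v)$. We count entries of $O(\log N)$ bits each.

List $Q(v)$ explicitly when $|Q(v)|<2\sqrt{\gamma N}$. Divide the other vertices into classes
$$W_T=\{v:T\le|Q(v)|<2T\},\qquad T=2^j\sqrt{\gamma N},\quad j\ge1.$$
Suppose $W_T$ contains an independent set of size $a=\lceil2N/T\rceil$. We have $(a-1)\gamma\le T/2$. By (1), the union of the $Q$-sets of these $a$ vertices has size at least
$$aT-\binom a2\gamma\ge\tfrac34aT>N,$$
which is impossible.

Lemma 5 therefore partitions $W_T$ into at most $2N/T$ cliques and at most $4\gamma N^2/T^2$ other vertices. Listing the $Q$-sets of those other vertices takes $O(\gamma N^2/T)$ entries.

For the cliques we use an observation from [3]. For each clique $C$ and vertex $u\notin C$, record the first non-neighbor $v$ of $u$ in $C$, if there is one, together with $Q(v)\cap N(u)$. This determines $N(u)\cap C$. By (1), these records take $O(\gamma N^2/T)$ entries in total.

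The partitions themselves take $O(N)$ entries over all classes. Summing the geometric series over $T$ proves the lemma. ∎

A kernel as in Theorem 2(b), followed by Lemma 7, would be a compression with $O(k^{3+2\delta-3\varepsilon/2}\log k)$ bits. This contradicts (a) and completes the proof of Theorem 2. ∎

**Other monotone classes.** Suppose every graph in $\mathcal G$ is $r$-colorable and $\mathcal G$ contains all disjoint unions of copies of $K_r$. Replace each vertex of $G$ by $r$ pairwise adjacent twins. The new graph has an induced $\mathcal G$-subgraph on at least $rk$ vertices exactly when $\alpha(G)\ge k$. Its closure grows by a factor of at most $r$.

With this constant factor in the closure, Theorem 2 therefore also holds for the other problems listed in [1, Corollary 2.2]. Take $r=2$ for forests and bipartite graphs, $r=4$ for planar graphs, and $r=\Delta+1$ for maximum degree $\Delta$.

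## 5. Proof of Theorem 3

We sharpen the vertex-by-vertex argument of [1, 2]. Let $v_1,\dots,v_n$ be a $\gamma$-ordering. Put $V_i=\{v_i,\dots,v_n\}$ and $V_{n+1}=\emptyset$. Let $S$ be a maximal $s$-plex, and write $S_i=S\cap V_i$.

If $S_j$ is maximal in $G[V_j]$, then $v_j\in S$ exactly when $S_{j+1}\cup\{v_j\}$ is an $s$-plex. Hence at most one $S$ has every $S_j$ maximal in $G[V_j]$, and it is found greedily.

For any other $S$, let $i$ be the least index such that $S_{i+1}$ is not maximal in $G[V_{i+1}]$. Call $P=S_i$ the *seed* of $S$. The seed is maximal in $G[V_i]$, and it contains $v=v_i$. It determines $S$ by a greedy scan of $v_{i-1},\dots,v_1$. It therefore suffices to count seeds.

**Case A: $v$ has a non-neighbor $u\in P$.** Each of $u,v$ has at most $s-2$ further non-neighbors in $P$. Hence
$$P\subseteq W:=\{u,v\}\cup Y\cup\big(Q(v)\cap N(u)\big)\quad\text{for some }Y\subseteq V_i,\ |Y|\le2s-4.\tag{2}$$

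**Case B: $v$ is universal in $P$.** Choose $u\in V_{i+1}\setminus P$ such that $(P\setminus\{v\})\cup\{u\}$ is an $s$-plex. Then $u$ is nonadjacent to $v$, since otherwise it could be added to $P$. Write
$$P=\{v\}\cup T\cup Y,\qquad T=P\cap N(u)\subseteq Q(v)\cap N(u),$$
where $Y$ is the set of remaining vertices. Then $|Y|\le s-1$. For $s\ge3$ we have $s-1\le2s-4$, so (2) holds again. It also holds if $Y=\emptyset$.

The only exception is $s=2$ and $Y=\{y\}$. Since $y$ is nonadjacent to $u$ in a 2-plex containing $T$, it is adjacent to all of $T$. Moreover, $y$ is the only vertex of $Q(v)\setminus T$ adjacent to all of $T$. A second such vertex $y'$ could be added to $P$, because $y$ is universal in $P$ and the only possible new non-edge is $yy'$. So $(v,u,T)$ determines $P$, and there are at most $2^{\gamma-1}n^2$ exceptional seeds.

**Counting.** There are $O(n^{2s-2})$ sets $W$ of the form (2), each with at most $\gamma+2s-3$ vertices. Since $W\subseteq V_i$, the seed is a maximal $s$-plex of $G[W]$. Each $W$ thus accounts for at most $\mu_s^{\gamma+2s-3}$ seeds. This proves both counting bounds.

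**Listing.** Try all subsets of the sets $W$ and, for $s=2$, all exceptional triples $(v,u,T)$. Each of these $O(2^\gamma n^{2s-2})$ candidates can be built, greedily extended and tested in $O(n^2)$ time. Remove duplicates with a trie.

**Optimality.** In the complete join of two graphs, the maximal $s$-plexes are exactly the unions of one maximal $s$-plex from each graph.

Join a $(\gamma-1)$-vertex graph with $M_s(\gamma-1)$ maximal $s$-plexes to the disjoint union of two copies of $K_N$. Listing the two cliques first gives a $\gamma$-ordering. Choosing $s-1$ vertices from each clique gives a maximal $s$-plex of their disjoint union. The joined graph therefore has at least
$$M_s(\gamma-1)\binom N{s-1}^2$$
maximal $s$-plexes. Letting $N$ grow shows that the exponent $2s-2$ is necessary. Joins also give $M_s(jm)\ge M_s(m)^j$, so no base below $\mu_s$ works with this exponent. ∎

## 6. Proof of Theorem 4

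We compose CNF formulas in which no clause repeats a variable and any two clauses share at most one variable. Satisfiability remains NP-hard under this restriction. To see this, give each occurrence of a variable its own copy, and link the copies by a cycle of implications. Add extra copies where needed so that each cycle has length at least three.

Let the inputs be $\varphi_\iota$ for $\iota\in\{0,1\}^d$. Each has at most $L$ clauses, and its variables are among $x_1,\dots,x_L$. Fix an integer $\kappa\ge1$ and put
$$b=\max\big(\lceil d/\kappa\rceil,\lceil\log_2L\rceil\big).$$

Our basic gadget is the prefix tree used for Independent Dominating Set in [1]. There, independence prevents a solution from containing two siblings. Here we get the needed effect from a tight budget and a recursive system of smaller trees.

### 6.1 Construction

**Trees.** A *tree of depth* $\ell\ge1$ has a *node* for every nonempty binary string of length at most $\ell$. It also has a *terminal* for every string of length $\ell$. These strings are the *labels*.

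Two nodes are *siblings* if their labels differ only in the last bit. Two nodes are adjacent if they are siblings or if one label is a prefix of the other. The terminal $z$ is adjacent to all nodes whose labels are prefixes of $z$, including $z$ itself.

**Bundles.** A *bundle of depth* $\ell$ consists of $2^b$ disjoint trees of depth $\ell$, indexed by $y\in\{0,1\}^b$. Start with one *top* bundle of depth $d$, and process each bundle $B$ as follows.

If $B$ has depth 1, give each of its trees a new *guard* vertex. *Link* both nodes of the tree to this guard by edges. The guard is not counted as part of the tree.

If $B$ has depth $\ell\ge2$, create for every $r\in[\ell]$ a child bundle $B_r$ of depth $\max(r-b,1)$. Write each string $u$ of length $r$ as a concatenation
$$u=\pi(u)\rho(u),\qquad|\pi(u)|=\min(b,r-1).$$
*Link* node $u$ of tree $y$ in $B$, by an edge, to terminal $\rho(u)$ of tree $y\oplus\pi(u)$ in $B_r$. Here $\pi(u)$ is padded with zeros to length $b$.

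Every node $v$ is thus linked to exactly one vertex $e(v)$. The links have two properties.

- **(L1)** Siblings are linked to the same guard or to terminals of the same tree. This holds because $\pi(u)$ does not involve the last bit of $u$.
- **(L2)** A terminal is linked to at most one node of any given tree. This holds because $r$, $\pi(u)$ and $\rho(u)$ determine $u$.

**The formulas.** Create the *choice cliques*
$$K_0=\{a_\iota:\iota\in\{0,1\}^d\},\qquad K_j=\{(\iota,x_j),(\iota,\neg x_j):\iota\in\{0,1\}^d\}\quad(j\in[L]).$$
Give each choice clique a new guard adjacent to exactly its vertices. Join $a_\iota$ to terminal $\iota$ in every top tree.

For each $\iota$, assign the clauses of $\varphi_\iota$ to distinct top trees, which is possible because $2^b\ge L$. For each clause, add to its tree a *clause vertex* labelled $\iota$. Join it to the nodes of that tree whose labels are prefixes of $\iota$, and to $(\iota,\xi)$ for every literal $\xi$ of the clause.

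**The budget.** Let $k$ be the number of guards plus the number of non-top trees. There are at most $\kappa$ generations below the top bundle, and hence at most $(d+1)^\kappa$ bundles. Therefore
$$k\le2^{b+1}(d+1)^\kappa+L+1\le t^{1/\kappa}(L+d)^{O(1)}.$$
For fixed $\kappa$, the construction takes polynomial time.

### 6.2 The graph is weakly 2-closed

Order the nodes first, by increasing label length. Put the choice-clique vertices next. Put the terminals, clause vertices and guards last; these form an independent set. Let $x$ be a later non-neighbor of $v$. We show that $|Q(v)\cap N(x)|\le1$.

*Case 1: $v$ is a node of a tree $T$, and $x\in T$.* The set $Q(v)$ contains only $e(v)$, possibly the sibling of $v$, and vertices of $T$ whose labels extend the label of $v$. For a vertex of the last kind, all its neighbors in $T$ belong to $N[v]$, so it is not adjacent to $x$. The vertex $e(v)$ is not adjacent to $x$ either, by (L2) or by the definition of a guard. Only the sibling remains.

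*Case 2: $v$ is a node of $T$, and $x\notin T$.* If $T$ has a guard, that guard is adjacent to $v$ and so differs from $x$. Every other vertex outside $T$ has at most one neighbor in $T$. For terminals this is (L2), and a node has only one link. The vertex $a_\iota$ has one neighbor in each top tree. A literal vertex $(\iota,\xi)$ has at most one, since each top tree holds at most one clause of $\varphi_\iota$.

The only vertex of $Q(v)$ outside $T$ is $e(v)$. If $x$ is adjacent to $e(v)$, then $x$ is a node in another tree of the bundle of $T$, or a node in a child of that bundle. Such a node has no neighbor in $T$. In either case the bound holds.

*Case 3: $v\in K_j$.* If $x$ lies in another choice clique, every common neighbor is a clause vertex containing both literals. There is at most one, since two clauses of a formula share at most one variable.

Otherwise $x$ lies in the final independent set, and so $Q(v)\cap N(x)\subseteq K_j$. The vertex $x$ is not the guard of $K_j$, so it has at most one neighbor in $K_j$.

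For all remaining vertices $v$, we have $Q(v)=\emptyset$.

### 6.3 A satisfiable input gives a dominating set

Suppose $\varphi_\iota$ is satisfiable. Put into $D$ the vertex $a_\iota$ and the $L$ vertices $(\iota,\xi)$ for the true literals of a satisfying assignment.

Give the top bundle the *target* $\iota$. Suppose a bundle $B$ of depth $\ell$ has target $z$, and put
$$z^{(r)}=z_1\cdots z_{r-1}(1-z_r)\qquad(r\in[\ell]).$$
Add the nodes $z^{(1)},\dots,z^{(\ell)}$ of every tree of $B$ to $D$. If $\ell\ge2$, give $B_r$ the target $\rho(z^{(r)})$.

The map $y\mapsto y\oplus\pi(z^{(r)})$ is a bijection. The links therefore match the chosen nodes in trees of depth at least 2 bijectively with the target terminals of the non-top trees. The other chosen vertices correspond bijectively to the guards, and they dominate the guards. Hence $|D|=k$.

In a tree with target $z$, a node whose label is a prefix of $z$ is dominated by its sibling. A vertex whose label is not a prefix of $z$ has some $z^{(r)}$ as a prefix, so it is dominated too.

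It remains to check the terminals and clause vertices carrying the target label. The non-top terminals are dominated through links, the top terminals by $a_\iota$, and the clause vertices by true literals. Finally, $D$ meets every choice clique. So $D$ is a dominating set.

### 6.4 A dominating set gives a satisfiable input

Let $D$ be a dominating set with $|D|\le k$. Define $k$ pairwise disjoint *regions*:

- for each guard, its closed neighborhood;
- for each non-top tree, its terminals together with all nodes linked to them.

By (L1), siblings lie in the same region. Top terminals and clause vertices lie in no region.

Call a tree *bad* if $D$ contains two of its nodes that are siblings, and *good* otherwise. In a good tree, start from the empty string and repeatedly append a bit that gives a node outside $D$. This produces a *free* string, that is, a full-length label none of whose prefixes is a node in $D$.

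The set $D$ meets every guard region. It also meets the region of every good non-top tree, because it dominates the terminal of a free string.

Let $\beta$ be the number of bad trees, and let $\beta'\le\beta$ be the number of bad non-top trees. For each bad tree, choose one sibling pair in $D$ and delete one of its members. The resulting set $D'$ meets every region that $D$ meets. Hence
$$k-\beta'\le\#\{\text{regions met by }D'\}\le|D'|\le k-\beta.$$

Equality holds throughout. So every top tree is good, and $D'$ has at most one vertex in each region and none outside the regions. Only nodes were deleted. Thus $D$ contains no top terminal, no clause vertex, and at most one vertex of each choice clique.

Each top tree has a free string $z$, and its terminal can only be dominated by $a_z$. Since $|D\cap K_0|\le1$, all top trees have the same free string $\iota$. Every clause vertex of $\varphi_\iota$ must then be dominated by one of its literal vertices. These literals are consistent, because $|D\cap K_j|\le1$ for every $j$. Hence $\varphi_\iota$ is satisfiable.

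Fact C now applies for every integer $\kappa\ge1$, which proves Theorem 4. ∎

## 7. Remaining questions

Theorem 2 does not cover $\gamma=2$. For constant $\gamma\ge3$ and kernels allowed to output graphs of arbitrary weak closure, the optimal exponent for the number of vertices lies between $3/2$ and $2$. For 2-plexes, Theorem 3 gives the optimal exponent of $n$ but does not determine the optimal base.

## References

1. T. Koana, C. Komusiewicz, F. Sommer. Computing dense and sparse subgraphs of weakly closed graphs. ISAAC 2020; full version arXiv:2007.05630.
2. J. Fox, T. Roughgarden, C. Seshadhri, F. Wei, N. Wein. Finding cliques in social networks: a new distribution-free model. *SIAM J. Comput.* 49 (2020), 448–464.
3. T. Koana, C. Komusiewicz, F. Sommer. Essentially tight kernels for (weakly) closed graphs. *Algorithmica* 85 (2023), 1706–1735; arXiv:2103.03914.
4. T. Koana, C. Komusiewicz, F. Sommer. Exploiting $c$-closure in kernelization algorithms for graph problems. ESA 2020; arXiv:2005.03986.
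5. B. Behera, E. Husić, S. Jain, T. Roughgarden, C. Seshadhri. FPT algorithms for finding near-cliques in $c$-closed graphs. ITCS 2022; arXiv:2007.09768.
6. S. Khot, V. Raman. Parameterized complexity of finding subgraphs with hereditary properties. *Theoret. Comput. Sci.* 289 (2002), 997–1008.
7. D. Lokshtanov, V. Surianarayanan. Dominating Set in weakly closed graphs is fixed parameter tractable. FSTTCS 2021.
8. C. Cheng, D. Mock, P. Rossmanith. On the impact of stability and the Helly property on the Dominating Set problem. arXiv:2607.17931, 2026.
9. G. Philip, V. Raman, S. Sikdar. Polynomial kernels for Dominating Set in graphs of bounded degeneracy and beyond. *ACM Trans. Algorithms* 9 (2012), article 11.
10. H. Dell, D. van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. *J. ACM* 61 (2014), article 23.
11. H. Dell, D. Marx. Kernelization of packing problems. SODA 2012.
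12. D. Seese. Linear time computable problems and first-order descriptions. *Math. Structures Comput. Sci.* 6 (1996), 505–526.
13. Y. Zhou, J. Xu, Z. Guo, M. Xiao, Y. Jin. Enumerating maximal $k$-plexes with worst-case time guarantee. AAAI 2020.
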